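\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ex}[theo]{Example}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Extensions and fibrations of Legendrian subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the converse of Buczy\'nski's theorem on hyperplane sections of
Legendrian varieties. A smooth nonlinear Legendrian variety of dimension at
least two with $H^1(\cO)=0$ is a projected linear section of a unique linearly
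normal Legendrian variety. Without the hypothesis on $H^1$, all Legendrian
extensions are classified by one quadratic obstruction, which can be nonzero.
The same method shows that a smooth Legendrian variety with a fibration of
relative dimension at least two is the envelope of a family of Legendrian
varieties. It also gives the structure of those carrying many lines.
\end{abstract}

\section*{Acknowledgements}
The main question answered here is due to Buczy\'nski. Several ideas are
borrowed. Generating functions and envelopes are classical in contact
geometry. Deformations of Legendrian submanifolds are described by the contact
line bundle in Merkulov's work \cite{Mer}. The idea of enlarging a Lagrangian
object by new parameters occurs in the unfolding theorems of Givental
\cite{Giv} and of Hertling and Manin \cite{HM}. Proving algebraicity by
counting formal sections goes back to Hartshorne \cite{Har}.

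\section{Introduction and statement of results}

This article is about how one Legendrian subvariety of projective space is
built from others. We work over $\C$, varieties are irreducible, and $L$
stands for $\cO(1)$ and for its restrictions and pullbacks.

\begin{defin}
Let $(V,\omega)$ be a symplectic vector space of dimension $2n+2$. A
subvariety of $\P(V)$ is \emph{isotropic} if $\omega$ vanishes on the tangent
spaces to the smooth part of its affine cone. It is \emph{Legendrian} if in
addition it has dimension $n$.
\end{defin}

A Legendrian variety lies in the hyperplane $\P(v^\perp)$ exactly when all
these tangent spaces contain $v$, that is, when it is a cone with vertex
$[v]$. So a smooth one is either linear or nondegenerate.

For a long time few smooth examples were known: linear spaces, the homogeneous
subadjoint varieties, Bryant's curves \cite{Bry} and the surfaces of Landsberg
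and Manivel \cite{LM}. Buczy\'nski \cite{Buc08} found a large supply. He cut a
Legendrian variety with at most isolated singularities by a general hyperplane,
projected from the point perpendicular to the hyperplane, and showed that the
result is smooth and Legendrian. Being projections, his examples are not
linearly normal. He asked whether every Legendrian embedding which is not
linearly normal arises in this way (\cite[\S1]{Buc08}, and again in
\cite[Ch.~A]{Buc09}). His partial answer \cite[\S3]{Buc08} presents any
Legendrian variety as the image of one component of a hyperplane section. It
controls neither the other components nor the singularities, and it does not
involve linear normality.

We answer the question for smooth varieties of every dimension $n\ge2$. Put
\[
V_k=V\oplus\C^k\oplus\C^k,\qquad
\omega_k\bigl((v,b,t),(v',b',t')\bigr)=\omega(v,v')+b\cdot t'-b'\cdot t .
\]
Let $H=\{t=0\}$ and $h=H^\perp=\{v=0,\ t=0\}$, so that $H/h=V$.

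\begin{defin}
A \emph{$k$-extension} of a smooth Legendrian variety $X\subset\P(V)$ is a
Legendrian variety $X'\subset\P(V_k)$, disjoint from $\P(h)$, such that the
projection from $\P(h)$ maps the scheme $X'\cap\P(H)$ isomorphically onto $X$.
Two $k$-extensions are \emph{equivalent} if they differ by a symplectic
automorphism of $V_k$ which preserves $H$ and induces the identity on $H/h$.
\end{defin}

A $k$-extension is smooth along $X'\cap\P(H)$, so its singular locus has
dimension less than $k$. The coordinates $b_1,\dots,b_k$ restrict to sections
of $L$ on $X$. Their classes span a subspace $A(X')$ of
\[
A:=H^0(X,L)/V^* .
\]
We call a nondegenerate variety \emph{linearly normal} if every section of $L$
on its normalisation comes from a linear form. For normal varieties this is
the usual notion.

\begin{theo}\label{main}
Let $X\subset\P(V)$ be a smooth nonlinear Legendrian variety of dimension
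$n\ge2$.
\begin{itemize}
\item[(i)] There is a canonical symmetric bilinear map
$Q\colon A\times A\to H^1(X,\cO_X)$ with the following property. For every
$k$, the assignment $X'\mapsto A(X')$ is a bijection from the equivalence
classes of nondegenerate $k$-extensions of $X$ to the $k$-dimensional
subspaces of $A$ on which $Q$ vanishes.
\item[(ii)] Suppose $Q=0$, as happens when $H^1(X,\cO_X)=0$. Then, up to
equivalence, exactly one nondegenerate extension $X^{\max}$ of $X$ is linearly
normal. Its dimension is $n+\dim A$, and every nondegenerate extension of $X$
is equivalent to a projected linear section of $X^{\max}$.
\end{itemize}
\end{theo}

Here $X$ counts as its own $0$-extension. Taking $k=1$ we obtain the converse
of the theorem of \cite{Buc08}.

\begin{cor}\label{converse}
Let $X$ be as above, with $H^1(X,\cO_X)=0$. Then $X$ is a projected hyperplane
section of a nondegenerate Legendrian variety with at most isolated
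singularities, in the sense of the definition above, if and only if $X$ is not
linearly normal.
\end{cor}

The hypothesis on $H^1$ cannot be dropped in any dimension $n\ge2$, by
example \ref{irregular}. The closest analogue of theorem \ref{main} is the
universal extension of a canonical curve, constructed by Ciliberto, Dedieu and
Sernesi \cite{CDS} after work of Wahl and of Arbarello, Bruno and Sernesi
\cite{ABS}. That theory rests on the equations and syzygies of the curve. Here
no information on equations is needed, because the symplectic form puts all
obstructions but one into groups killed by Kodaira vanishing.

Here are two applications. The first concerns a smooth threefold sought in
\cite[\S3]{Buc08}. The second shows that the Calabi--Yau examples of that
paper, which are sections of Fano varieties, illustrate a general rule.

\begin{cor}\label{applications}
\begin{itemize}
\item[(a)] The blown up Kummer surface of \cite[\S4]{LM} has no smooth
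$1$-extension.
\item[(b)] Let $X$ be a smooth Legendrian variety of dimension $n\ge2$ with
$K_X$ trivial and $H^1(X,\cO_X)=0$. If $X$ is not linearly normal, then it is
an anticanonical divisor on a Gorenstein Fano variety with isolated canonical
singularities, and its degree is bounded in terms of $n$. For $n\le4$ the
degree is bounded in the linearly normal case too.
\end{itemize}
\end{cor}

Our method also describes fibred Legendrian varieties. Let
$\theta\in H^0(\P(V),\Omega^1\otimes L^2)$ be the contact form,
$\theta=\omega(x,dx)$. By a \emph{family of Legendrian varieties} over a
smooth base $Z$ we mean a flat projective morphism $\cY\to Z$ together with a
morphism $\nu\colon\cY\to\P(V)$ which makes each fibre $Y_z$ the normalisation
of a Legendrian variety. As $\nu^*\theta$ vanishes on vectors tangent to the
fibres, it defines
\[
\sigma_z\in H^0(Y_z,L^2)\otimes T_z^*Z ,
\]
first on the smooth locus of $Y_z$ and then everywhere by normality. The
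\emph{envelope} of the family is the closure of the union of the images of the
zero loci of the $\sigma_z$. If $Y_z=\P(S_z)$ for Lagrangian subspaces
$S_z\subset V$, then $\sigma_z$ is the derivative $T_zZ\to\Sym^2S_z^*$ of
$z\mapsto S_z$, and its zero locus is an intersection of quadrics. For
instance, the product of a line and a quadric is the envelope of a
one-parameter family of Lagrangian subspaces.

\begin{theo}\label{fibration}
Let $X\subset\P(V)$ be a smooth Legendrian variety of dimension $n$. Let
$X_0\to Z$ be a smooth projective morphism with connected fibres $F_z$, from a
dense open subset of $X$ onto a smooth variety of dimension $k$, where
$1\le k\le n-2$. After shrinking $Z$, the variety $X$ is the envelope of a
family of Legendrian varieties $(Y_z)_{z\in Z}$. More precisely, the zero
scheme of $\sigma_z$ lies in the smooth locus of $Y_z$ and is mapped
isomorphically onto $F_z$. Moreover $\deg F_z$ is divisible by $2^k$, and
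$K_{F_z}\otimes L^{n+1-2k}$ is globally generated.
\end{theo}

This contains the result of \cite{LM} that $X$ is not a projective bundle of
relative dimension at least two over a base of positive dimension with linear
fibres. It also shows that the base of the maximal rationally connected
fibration of $X$ has dimension at most $n/2$ or at least $n-1$. Similarly, if
$K_X$ is semiample, then the Kodaira dimension is at most $(n+1)/2$ or at least
$n-1$.

The examples of \cite{Buc08} refuted the expectation that smooth Legendrian
varieties of large dimension are homogeneous. A form of rigidity survives when
there are many lines.

\begin{theo}\label{lines}
Let $X\subset\P(V)$ be a smooth Legendrian variety of dimension $n\ge7$.
Suppose that the lines on $X$ through a general point form a family of
dimension $p\ge\frac23n-2$. Then $X$ is one of the following:
\begin{itemize}
\item[(a)] a linear space;
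\item[(b)] $Gr(3,6)\subset\P^{19}$, the spinor variety
$\mathbb{S}_6\subset\P^{31}$, or $E_7/P_7\subset\P^{55}$;
\item[(c)] the envelope of a $k$-parameter family of Lagrangian subspaces,
where $p=n-1-2k$ and $1\le k\le(n+3)/6$. In this case $X$ has a fibration whose
general fibre is a complete intersection of $k$ quadrics in $\P^n$.
\end{itemize}
\end{theo}

The bound is sharp: the projected hyperplane sections of the varieties in (b)
have $p=\frac23n-\frac73$ and are not on the list. Hwang \cite{Hwa26} and Ye
\cite[Thm.~1.2]{Ye} characterise the subadjoint varieties by their cubic forms
and their lines. So case (b) is known once the lines through a general point
are known to form a Severi variety; what is new in theorem \ref{lines} is the
description of all the other cases.

Everything rests on one existence and uniqueness statement, proved in section
\ref{sec-thick}. Theorem \ref{main} and its applications are in section
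\ref{sec-ext}, and theorems \ref{fibration} and \ref{lines} are in section
\ref{sec-fib}.

Some questions are not settled here. The method does not apply to curves,
where the obstruction groups do not vanish. We do not classify the linearly
normal varieties $X^{\max}$, nor decide which envelopes are smooth. We also do
not know whether a smooth nonlinear Legendrian variety of Picard number one
can have dimension greater than $27$.

\section{Thickening an isotropic subvariety}\label{sec-thick}

For a smooth subvariety $F\subset\P(V)$ let $\hT F\subset V\otimes\cO_F$ be the
bundle of tangent spaces to the affine cone. Thus
$TF=(\hT F/L^{-1})\otimes L$. The variety $F$ is isotropic if and only if
$\theta$ restricts to zero on it.

\begin{theo}\label{thick}
Let $\dim V=2n+2$ and let $F\subset\P(V)$ be a smooth isotropic projective
variety of dimension $m$, where $2\le m<n$. Put $k=n-m$. Let
$S\subset V\otimes\cO_F$ be a Lagrangian subbundle containing $\hT F$, and
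assume that
\[
N:=(S/\hT F)\otimes L\simeq(L^w)^{\oplus k}\qquad\text{for some } w\ge1 .
\]
Then there are a Legendrian variety $Y_0\subset\P(V)$, with normalisation
$\nu\colon Y\to Y_0$, and a lift of $F$ to the smooth locus of $Y$, such that
along $F$ the map $\nu$ is an immersion with affine tangent bundle $S$. Both
$Y_0$ and the lift are unique.
\end{theo}

\subsection{Construction}

We first build the infinitesimal neighbourhoods of $F$ in $Y$. In this
subsection we use the analytic topology. Call a germ of a Legendrian
submanifold at a point of $F$ \emph{admissible} if it contains the germ of $F$
and its affine tangent bundle along $F$ is $S$.

Near a point of $F$, identify $\P(V)$ with an open subset of the space of
$1$-jets of functions on $\C^m\times\C^k$. The coordinates are
$(x,y,\xi,\eta,z)$ and the contact form is $dz-\xi\,dx-\eta\,dy$. We may assume
that the tangent $n$-plane given by $S$ projects isomorphically to the
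$(x,y)$-space. After a change of coordinates in that space, $F$ projects
isomorphically onto $\{y=0\}$. Then $F$ has equations
\[
y=0,\qquad z=g_0(x),\qquad \xi=\partial_xg_0(x),\qquad \eta=g_1(x).
\]
Along $F$, the planes given by $S$ are graphs of symmetric maps
$(dx,dy)\mapsto(d\xi,d\eta)$. Since they contain $TF$, only the $yy$-block
$g_2(x)$ is not already determined. Hence the $1$-jet graph of
$g_0+g_1\cdot y+\frac12y^Tg_2y$ is admissible, and admissible germs exist.

Any admissible germ $M$ is a $1$-jet graph. Subtracting its generating
function is a contact transformation, after which
\begin{equation}\label{model}
M=\{\xi=\eta=z=0\},\qquad F=M\cap\{y=0\}.
\end{equation}
The admissible germs are now exactly the $1$-jet graphs $M_g$ of functions
$g\in(y)^3$. For $j\ge1$, the $j$-th infinitesimal neighbourhoods of $F$ in $M$
and in $M_g$ coincide if and only if $g$ and its first derivatives lie in
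$(y)^{j+1}$. This means $g\in(y)^{j+2}$.

Let $M,M'$ be admissible germs in which $F$ has the same $j$-th neighbourhood.
Restricting the equations of $M$ to $M'$ and taking the terms of order $j+1$
along $F$ gives a section
\[
\delta(M,M')\quad\text{of}\quad\Sym^{j+1}N^*\otimes(V/S)\otimes L .
\]
It vanishes exactly when the $(j+1)$-st neighbourhoods coincide. Writing the
germs as graphs over $M$ shows that
$\delta(M,M'')=\delta(M,M')+\delta(M',M'')$.

The form $\omega$ identifies the subbundle $(\hT F^\perp/S)\otimes L$ of
$(V/S)\otimes L$ with $N^*\otimes L^2$. In the coordinates \eqref{model} this
subbundle is spanned by the vectors $\partial/\partial\eta_i$, which correspond
to the $dy_i$ up to a common unit. For $g\in(y)^{j+2}$, both $g$ and
$\partial_xg$ lie in $(y)^{j+2}$, so
\[
\delta(M,M_g)=\sum_i\frac{\partial g}{\partial y_i}\,
\frac{\partial}{\partial\eta_i}\pmod{(y)^{j+2}} .
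\]
Therefore $\delta(M,M')$ is a section of the subbundle
\[
E_j:=\Sym^{j+2}N^*\otimes L^2\ \subset\ \Sym^{j+1}N^*\otimes N^*\otimes L^2,
\]
and for fixed $M$ every germ of a section of $E_j$ occurs. Now $E_j$ is a
direct sum of copies of $L^{2-w(j+2)}$. The exponent is negative and $m\ge2$,
so Kodaira vanishing gives
\begin{equation}\label{vanishing}
H^0(F,E_j)=H^1(F,E_j)=0\qquad\text{for all } j\ge1 .
\end{equation}

\begin{lem}\label{formal}
There is a unique chain of closed subschemes
$F=F_0\subset F_1\subset F_2\subset\cdots$ of $\P(V)$ such that each $F_j$ is
locally the $j$-th neighbourhood of $F$ in an admissible germ.
\end{lem}

\begin{proof}
The bundle $S$ determines $F_1$. Suppose $F_j$ is given, and represent it by
admissible submanifolds $M_\alpha$ along the sets of an open cover of $F$. The
sections $\delta(M_\alpha,M_\beta)$ form a cocycle with values in $E_j$. By
\eqref{vanishing}, after refining the cover it equals $e_\alpha-e_\beta$.
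Refining again, choose $M'_\alpha$ with $\delta(M_\alpha,M'_\alpha)=e_\alpha$.
Then $\delta(M'_\alpha,M'_\beta)=0$, so the $(j+1)$-st neighbourhoods of $F$ in
the $M'_\alpha$ glue to a closed analytic subspace $F_{j+1}$ of $\P(V)$. It is
algebraic by GAGA. Two choices of $F_{j+1}$ differ by a global section of
$E_j$, so they coincide.
\end{proof}

\subsection{Proof of algebraicity}

The ideal of $F_{j-1}$ in $F_j$ is $\Sym^jN^*$. Hence for $e\ge0$
\begin{equation}\label{count}
\dim\varprojlim_jH^0(F_j,L^e)\ \le\
\sum_{j\ge0}\binom{j+k-1}{k-1}\,h^0(F,L^{e-wj}).
\end{equation}
The terms with $j>e$ vanish, so the right side is $O(e^{m+k})=O(e^n)$.

\begin{proof}[Proof of theorem \ref{thick}]
Let $q\in F$ and fix coordinates \eqref{model} at $q$. The $F_j$ are given by
generating functions $g^{(j)}$ with $g^{(j+1)}-g^{(j)}\in(y)^{j+2}$. These
converge to a formal power series. So
$R_q:=\varprojlim\widehat{\cO}_{F_j,q}$ is the ring of a formal $1$-jet graph.
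It is a quotient of $\widehat{\cO}_{\P(V),q}$, it is regular of dimension $n$,
and $\theta$ pulls back to zero on it.

For an affine open set $U\subset\P(V)$ meeting $F$, put
$R_U=\varprojlim\cO(F_j\cap U)$. This is a quotient of the completion of
$\cO(U)$ along $F$. It is noetherian, its maximal ideals are the points
$q\in F\cap U$, and its completed local rings are the $R_q$. So it is regular.
Its spectrum is connected because $F\cap U$ is. Thus $R_U$ is a normal domain,
and it injects into each $R_q$.

It follows that the smallest closed subscheme $Y_0\subset\P(V)$ containing all
the $F_j$ is a variety, and that each $\operatorname{Spec}R_U\to Y_0$ is
dominant. Since $\widehat{\cO}_{Y_0,q}$ surjects onto $R_q$, we have
$\dim Y_0\ge n$. The degree $e$ part of the homogeneous coordinate ring of
$Y_0$ injects into $\varprojlim H^0(F_j,L^e)$. So \eqref{count} gives
$\dim Y_0\le n$.

Let $\nu\colon Y\to Y_0$ be the normalisation. The dominant maps
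$\operatorname{Spec}R_U\to Y_0$ lift uniquely to $Y$. The lifts are compatible
with shrinking $U$, so they define a lift $F\hookrightarrow Y$. The map
$\widehat{\cO}_{Y,q}\to R_q$ is surjective, and its source is a domain of
dimension $n$ because $Y$ is normal. So it is an isomorphism. Hence $Y$ is
smooth along $F$, and $\nu$ is an immersion there with affine tangent bundle
$S$. The form $\nu^*\theta$ vanishes in the completion at $q$, hence on the
whole smooth locus of $Y$. Thus $Y_0$ is Legendrian.

For any other solution, the infinitesimal neighbourhoods of $F$ in the
normalisation embed in $\P(V)$ and form a chain as in lemma \ref{formal}. So
they are the $F_j$. The other Legendrian variety then contains $Y_0$ and equals
it. The lifts of $F$ agree because at each point $q$ they select the same
branch of $Y_0$, namely the one with ring $R_q$.
\end{proof}

We will combine theorem \ref{thick} with two standard facts.

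\begin{lem}\label{standard}
Let $\nu\colon Y\to\P^r$ be a finite morphism from a projective variety.
\begin{itemize}
\item[(a)] For $e\ge1$, the common zero locus of fewer than $\dim Y$ sections
of $L^e$ on $Y$ is connected.
\item[(b)] If $\Pi\subset\P^r$ is a linear subspace and $\nu^{-1}(\Pi)\to\Pi$
is a closed embedding of schemes, then $\nu$ is a closed embedding over a
neighbourhood of $\Pi$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), apply the connectedness theorem \cite[Thm.~3.3.3]{Laz} to the finite
morphism given by $|L^e|$. In (b), the cokernel of $\cO_{\P^r}\to\nu_*\cO_Y$
restricts to zero on $\Pi$, so it vanishes near $\Pi$ by Nakayama's lemma.
\end{proof}

\section{Inverting the hyperplane section}\label{sec-ext}

In this section $X\subset\P(V)$ is a smooth nonlinear Legendrian variety of
dimension $n\ge2$.

\subsection{The obstruction}

A section $f\in H^0(X,L)$ is a function of degree one on the punctured cone
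over $X$. So $df$ is a linear form on the bundle $\hT X$. On the sets of an open
cover of $X$, choose $V$-valued functions $v_f^\alpha$ with
\[
\omega(v_f^\alpha,\cdot)|_{\hT X}=df .
\]
As $\hT X$ is Lagrangian, the differences $v_f^\alpha-v_f^\beta$ lie in $\hT X$.
Expanding $\omega(v_f^\alpha-v_f^\beta,v_f^\beta-v_f^\gamma)=0$ shows that the
functions $\omega(v_f^\alpha,v_f^\beta)$ form a cocycle. Adding sections
$\tau^\alpha$ of $\hT X$ to the $v_f^\alpha$ changes it by the coboundary
$df(\tau^\beta)-df(\tau^\alpha)$. Polarising, we get a well defined symmetric
bilinear map
\[
Q(f,g):=\tfrac12\bigl[\omega(v_f^\alpha,v_g^\beta)+
\omega(v_g^\alpha,v_f^\beta)\bigr]\ \in\ H^1(X,\cO_X).
\]
If $f\in V^*$, we can take $v_f^\alpha$ to be one constant vector, and then
this cocycle is a coboundary. So $Q$ is defined on $A\times A$.

For a $k$-tuple $f=(f_1,\dots,f_k)$ of sections of $L$, put
\[
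X_f=\{[x,f(x),0]\ :\ [x]\in X\}\subset\P(H)\subset\P(V_k).
\]
This is an isotropic copy of $X$, and
$\hT X_f=\{(\tau,df(\tau),0):\tau\in\hT X\}$. Call a Lagrangian subbundle
$S\subset V_k\otimes\cO_X$ \emph{transverse} if it contains $\hT X_f$ and
$t\colon S\to\cO_X^{\oplus k}$ is surjective. In that case
$S/\hT X_f\simeq\cO_X^{\oplus k}$. For a constant symmetric $k\times k$ matrix
$s$, the \emph{shear} $(v,b,t)\mapsto(v,b+st,t)$ is a symplectic automorphism
fixing $H$ pointwise.

\begin{lem}\label{obstruction}
A transverse Lagrangian subbundle exists if and only if $Q(f_i,f_j)=0$ for all
$i,j$. It is then unique up to a shear.
\end{lem}

\begin{proof}
Write $v_i^\alpha=v_{f_i}^\alpha$, and let $\varepsilon_1,\dots,\varepsilon_k$
be the standard basis of $\C^k$. A vector $(v,b,\varepsilon_i)$ is perpendicular
to $\hT X_f$ exactly when $\omega(v,\cdot)=df_i$ on $\hT X$. So locally a
transverse $S$ is spanned by $\hT X_f$ and by sections
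\[
e_i^\alpha=\bigl(v_i^\alpha,\ (b_{ij}^\alpha)_j,\ \varepsilon_i\bigr),
\]
with uniquely determined functions $b_{ij}^\alpha$. Such a span is Lagrangian
if and only if $\omega(v_i^\alpha,v_j^\alpha)+b_{ij}^\alpha-b_{ji}^\alpha=0$,
that is,
\[
b_{ij}^\alpha=-\tfrac12\omega(v_i^\alpha,v_j^\alpha)+s_{ij}^\alpha
\qquad\text{with } s^\alpha \text{ symmetric.}
\]
The local spans glue if and only if $e_i^\alpha-e_i^\beta\in\hT X_f$, that is,
\[
b_{ij}^\alpha-b_{ij}^\beta=df_j(v_i^\alpha-v_i^\beta)
=\tfrac12\,\omega(v_j^\alpha+v_j^\beta,\ v_i^\alpha-v_i^\beta).
\]
After substitution this becomes
\[
s_{ij}^\beta-s_{ij}^\alpha=\tfrac12\bigl(\omega(v_i^\alpha,v_j^\beta)
+\omega(v_j^\alpha,v_i^\beta)\bigr).
\]
It is solvable exactly when all $Q(f_i,f_j)$ vanish. Two solutions differ by a
global, hence constant, symmetric matrix.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of theorem \ref{main}]
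We first show that $k$-extensions correspond bijectively to pairs $(f,S)$ with
$S$ transverse.

Let $X'$ be a $k$-extension. Then $X'\cap\P(H)=X_f$ for a unique tuple $f$.
This scheme is smooth of codimension $k$ in $X'$ and is cut out by $k$
equations. So $X'$ is smooth along it, and $S=\hT X'|_{X_f}$ is transverse.
Theorem \ref{thick}, with $F=X_f$ and $w=1$, shows that $(f,S)$ determines $X'$.

Conversely, given $(f,S)$, let $\nu\colon Y\to\P(V_k)$ be provided by theorem
\ref{thick}. Since $S$ is transverse, the scheme $\nu^{-1}(\P(H))$ coincides
with $X_f$ near $X_f$. It is connected by lemma \ref{standard}(a), so it equals
$X_f$. By lemma \ref{standard}(b), $\nu$ is a closed embedding over a
neighbourhood of $\P(H)$. So $\nu(Y)\cap\P(H)=X_f$ as schemes, and $\nu(Y)$ is
a $k$-extension.

The automorphisms of $H$ which preserve $h$ and induce the identity on $H/h$ are
the maps $(v,b)\mapsto(v,Mb+\lambda(v))$, with $M\in GL_k$ and $\lambda$ linear.
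They preserve $\omega_k|_H$, so they extend to symplectic automorphisms of $V_k$
by Witt's theorem. Two $k$-tuples are related by such a map exactly when they
span the same subspace of $A$. By lemma \ref{obstruction}, it follows that
$X'\mapsto A(X')$ is a bijection from the equivalence classes of all
$k$-extensions to the subspaces of $A$ of dimension at most $k$ on which $Q$
vanishes.

If $\dim A(X')=k$, then $X_f$ spans $\P(H)$. By transversality $X'$ then spans
$\P(V_k)$. If $\dim A(X')<k$, take a $(k-1)$-extension with the same subspace,
and form the cone over it whose vertex is the $t_k$-axis. This is a
$k$-extension which lies in $\{b_k=0\}$ and has the same subspace. So it is
equivalent to $X'$, and $X'$ is degenerate. This proves (i).

For (ii), put $a=\dim A$; there is nothing to prove if $a=0$. Let
$X^{\max}\subset\P(V_a)$ be the extension corresponding to $A$, with tuple
$f=(f_1,\dots,f_a)$ and normalisation $Y$. A section of $L$ on $Y$ is determined
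by its restrictions to the infinitesimal neighbourhoods of $X_f$. So
\eqref{count}, with $e=w=1$, gives
\[
h^0(Y,L)\le h^0(X,L)+a=2n+2+2a=\dim V_a .
\]
As $X^{\max}$ is nondegenerate, it is linearly normal.

Let $B\subset A$ be a subspace of dimension $k<a$. After an equivalence,
$f_1,\dots,f_k$ span $B$. Put $H_B=\{t_{k+1}=\dots=t_a=0\}$. Then
$H_B^\perp\subset h$ and $H_B/H_B^\perp=V_k$. Let $W=X^{\max}\cap\P(H_B)$, with
its reduced structure. Every component of $W$ has dimension at least $n+k$, so it
meets $\P(H)$ in dimension at least $n$ and contains $X_f$. Along $X_f$ the
intersection is transverse. Hence $W$ is a variety of dimension $n+k$, and
$W\cap\P(H)=X_f$ as schemes.

The projection $W\to\P(V_k)$ is finite, since $W$ misses its centre. Over the
subspace $\{t=0\}$ it is the closed embedding of $X_f$ with image
$X_{(f_1,\dots,f_k)}$. By lemma \ref{standard}(b) it is a closed embedding over
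a neighbourhood of that subspace. The projection respects the contact forms, so
the image $X_B$ is Legendrian. Thus $X_B$ is a $k$-extension with $A(X_B)=B$.
Finally, $W$ and $X_B$ have the same normalisation, and $b_a$ is a section of
$L$ on it. Its restriction to $X$ is $f_a$, whose class is not in $B$. So $X_B$
is not linearly normal.
\end{proof}

\subsection{Applications and an example}

\begin{proof}[Proof of corollary \ref{applications}]
(a) The surface is a blown up $K3$ surface, so $H^1(\cO)=0$. By
\cite[\S3]{Buc08} it has $\dim A=1$, and it has a $1$-extension with $32$
singular points. That threefold is nondegenerate, as it contains a Kummer
quartic and its dual in two complementary copies of $\P^3$. By theorem
\ref{main} it is the only nondegenerate $1$-extension. The degenerate ones are
nonlinear cones, so they are singular too.

(b) Let $Y$ be the normalisation of a nondegenerate $1$-extension, given by
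$(f,S)$. Then $X\in|L|$ lies in the smooth locus of $Y$, so $Y$ has isolated
singularities. The reflexive sheaf $\cG=\cO_Y(K_Y)\otimes L$ restricts to
$\cO_X$. Consider the sequences
\[
0\to\cG\otimes L^{-j-1}\to\cG\otimes L^{-j}\to L^{-j}|_X\to0 .
\]
By Kodaira vanishing on $X$, the groups $H^1(Y,\cG\otimes L^{-j})$ with $j\ge1$
are all isomorphic. They vanish for large $j$ by the lemma of Enriques, Severi
and Zariski, since $\cG$ has depth at least two at closed points. So the section
$1$ of $\cO_X$ lifts to $\cG$. The divisor of the lift misses the ample divisor
$X$, so it is empty. Thus $\cO_Y(-K_Y)=L$.

Let $\widetilde Y\to Y$ be a resolution which is an isomorphism over the smooth
locus. Suppose that $Y$ is not canonical. Then the generator of $\cG$ acquires
a pole on $\widetilde Y$, so $H^0(\widetilde Y,K_{\widetilde Y}+X)=0$. By the
adjunction sequence, $H^0(X,K_X)$ injects into
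$H^1(\widetilde Y,K_{\widetilde Y})$. Serre duality and Hodge symmetry now give
a nonzero $n$-form on $\widetilde Y$.

On the smooth locus of $Y$, this form is a section of $TY\otimes L^{-1}$. Divide
it by the highest possible power of the equation of $X$, and restrict to $X$. We
get a nonzero section of $(S/L^{-1})\otimes L^{-j}$ for some $j\ge0$. Since
$H^1(X,L^{-1-j})=0$, it lifts to a section of
$S\otimes L^{-j}\subset V_1\otimes L^{-j}$. So $j=0$, and some constant vector
$v\ne0$ lies in every fibre of $S$. This vector is perpendicular to $X_f$, which
spans $\P(H)$. So $v\in h$. But $S\cap H=\hT X_f$ meets $h$ trivially, a
contradiction.

Thus $Y$ is a canonical Gorenstein Fano variety. Such varieties of a given
dimension form a bounded family \cite[Thm.~1.1]{Bir}. Hence
$\deg X=(-K_Y)^{n+1}$ is bounded.

Finally, by \cite[Prop.~3]{LM} we have $c_1^2-2c_2=2c_1L-(n+1)L^2$ in the
rational cohomology of $X$, and here $c_1=0$. Put $d=\deg X$. For $n=2,3,4$,
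Riemann--Roch and Kodaira vanishing give
\[
h^0(X,L)=2+\frac d2,\qquad \frac d3,\qquad 2+h^2(\cO_X)+\frac{7d}{48}
\]
respectively. This bounds $d$ when $h^0(X,L)=2n+2$.
\end{proof}

\begin{ex}\label{irregular}
For every $n\ge2$ there is a smooth Legendrian $n$-fold with $\dim A=1$ and
$Q\neq0$. It is not linearly normal, yet all its $k$-extensions with $k\ge1$
are cones.
\end{ex}

\begin{proof}
Let $C$ be an elliptic curve, let $W_0,\dots,W_n$ be symplectic planes, and put
$V=\bigoplus W_i$. Let $g_0\colon C\to\P(W_0)$ be a simply ramified map of degree
$3$. For $i\ge1$ let $g_i\colon C\to\P(W_i)$ be general maps of degree $2$. Then
the bundles $M_i=g_i^*\cO(1)$ are pairwise nonisomorphic, and no two of the maps
share a ramification point. The subbundle
$S=\bigoplus M_i^{-1}\subset V\otimes\cO_C$ is a family of Lagrangian subspaces.
We take $X$ to be its envelope.

Let $z$ be a local coordinate on $C$. In suitable symplectic coordinates
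$(q_i,p_i)$ on $W_i$, the cone over $X$ is locally parametrised by
\[
q_i=u_i,\qquad p_i=g_i(z)u_i,\qquad\text{subject to}\quad\sum_ig_i'(z)u_i^2=0 .
\]
The equation defines a connected divisor $D\subset\P(S)$, and $\theta$ pulls
back to zero on $D$. If $D$ is singular at a point, or $D\to\P(V)$ is not an
immersion there, then $g_i'u_i=0$ for all $i$ and $\sum g_i''u_i^2=0$. So exactly
one $u_i$ is nonzero, and $g_i'=g_i''=0$ for this $i$. This is excluded.

Suppose that points of $D$ over $z\ne z'$ have the same image. Let
$I=\{i:u_i\ne0\}$, so that $g_i(z)=g_i(z')$ for $i\in I$. If $I=\{i\}$, then $z$
and $z'$ are ramification points in one fibre of $g_i$, which is impossible in
degree at most $3$. If $I$ contains two indices $i,j\ge1$, then
$M_i\simeq\cO(z+z')\simeq M_j$, which is excluded. If $I=\{0,i\}$, the equation
of $D$ says that the branches at $z$ and $z'$ of the curve
$(g_0,g_i)(C)\subset\P^1\times\P^1$ are tangent. But this curve is birational to
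$C$ and has arithmetic genus $2$, so two branches can only cross transversally.
Hence $D\simeq X$ is a smooth Legendrian $n$-fold.

All direct images of $\cO_{\P(S)}(-1)$ on $C$ vanish, so
$H^0(X,L)=\bigoplus H^0(C,M_i)$. Thus $A$ is spanned by one section
$f\in H^0(C,M_0)\setminus W_0^*$, which we regard as a linear form on $S$.

Choose local maps $w^\alpha$ from $C$ to $W_0$ with $\omega(w^\alpha,\cdot)=f$ on
$S$. On $\hT X$, the form $df-\omega(w^\alpha,\cdot)$ is a multiple of $dz$.
Outside a finite subset of $X$, some $g_i'u_i$ is nonzero. There
$dz=(dp_i-g_i\,dq_i)/(g_i'u_i)$ is the pairing with a vector of $S$. So, outside
that finite set and after refining the cover, we can take
$v_f^\alpha=w^\alpha+s^\alpha$ with $s^\alpha$ taking values in $S$. Then
\[
\omega(v_f^\alpha,v_f^\beta)=\omega(w^\alpha,w^\beta)+f(s^\beta)-f(s^\alpha).
\]
Since $n\ge2$, restriction to the complement of a finite set is injective on
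$H^1(X,\cO_X)$. So $Q(f,f)$ is the pullback of the class
$[\omega(w^\alpha,w^\beta)]\in H^1(C,\cO_C)$, and this pullback map is injective.

Suppose that $\omega(w^\alpha,w^\beta)=c^\alpha-c^\beta$. For a local generator
$e$ of $M_0^{-1}$ we have $w^\alpha-w^\beta=\lambda e$ and
$\omega(w^\alpha,w^\beta)=-\lambda f(e)$. Hence the maps
$e\mapsto f(e)w^\alpha+c^\alpha e$ glue to a homomorphism
$G\colon M_0^{-1}\to W_0\otimes\cO_C$ with $\omega(G(e),e)=f(e)^2$. This says that
$f^2\in W_0^*\cdot H^0(C,M_0)$, so the plane cubic defined by $|M_0|$ lies on a
conic. That is absurd, and therefore $Q(f,f)\ne0$.
\end{proof}

\section{Fibred Legendrian varieties}\label{sec-fib}

\subsection{Construction of the family}

Keep the notation of theorem \ref{fibration}. Let $F=F_z$ and $m=n-k\ge2$. The
bundle $\hT F^\perp/\hT F$ is symplectic of rank $2k$. It contains the Lagrangian
subbundle
\[
\Lambda=\hT X|_F/\hT F\simeq T_zZ\otimes L^{-1}.
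\]
The local Lagrangian complements of $\Lambda$ form a torsor under $\Sym^2\Lambda$.
This is a sum of copies of $L^{-2}$, so its $H^0$ and $H^1$ vanish. Hence there
is a unique Lagrangian complement $\Lambda'$:
\begin{equation}\label{splitting}
\hT F^\perp/\hT F=\Lambda\oplus\Lambda',\qquad
\Lambda'\simeq\Lambda^*\simeq T_z^*Z\otimes L .
\end{equation}
Let $S\subset V\otimes\cO_F$ be the preimage of $\Lambda'$. Theorem \ref{thick}
applies to $(F,S)$ with $w=2$. It gives a normalised Legendrian variety $Y_z$
containing $F$.

\begin{proof}[Proof of theorem \ref{fibration}]
We first put the $Y_z$ into a family. The construction of $S$ applies to the
generic fibre over $K=\C(Z)$. The algebraic closure $\overline K$ is isomorphic
to $\C$, and the statement of theorem \ref{thick} is algebraic. So that theorem
holds over $\overline K$. By uniqueness, the resulting Legendrian variety and the
lift of the generic fibre are Galois invariant, hence defined over $K$. Spread
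them out and shrink $Z$. We obtain a family of Legendrian varieties $\cY\to Z$
and an embedding $X_0\hookrightarrow\cY$ over $Z$, on which $\nu$ is the
inclusion. The fibres satisfy the conclusion of theorem \ref{thick}, so they are
the $Y_z$. In particular $\cY\to Z$ is smooth along $X_0$.

Near a point of $F_z$, trivialise $L^2$ and choose coordinates $z_1,\dots,z_k$ on
$Z$. Then $\nu^*\theta=\sum\sigma_i\,dz_i$, where the $\sigma_i$ restrict on $Y_z$
to the components of $\sigma_z$. This form restricts to zero on $X_0$, which
submerses onto $Z$. So every $\sigma_i$ vanishes on $X_0$. For $u\in TY_z$ and
$u'\in TX_0$ at the chosen point, we have
\[
d\theta(\nu_*u,\nu_*u')=\sum_id\sigma_i(u)\,dz_i(u').
\]
Up to a nonzero factor, the left side is the pairing between $S$ and $\hT X$
given by $\omega$. By \eqref{splitting} it has rank $k$. So
$d\sigma_1,\dots,d\sigma_k$ are independent on $TY_z$, and the zero scheme of
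$\sigma_z$ coincides with $F_z$ near $F_z$. By lemma \ref{standard}(a) that scheme
is connected, so it equals $F_z$.

Thus $X$ is the envelope of the family, and $\deg F_z=2^k\deg\nu(Y_z)$. Finally,
$S^*$ is a quotient of a trivial bundle, so the line bundle
\[
\det S^*=\det(\hT F)^*\otimes\det(\Lambda')^*=K_F\otimes L^{m+1}\otimes L^{-k}
=K_F\otimes L^{n+1-2k}
\]
is globally generated.
\end{proof}

\subsection{Varieties with many lines}

We use three known results.

\begin{itemize}
\item[(1)] Let a smooth $n$-fold in projective space be covered by an irreducible
family of lines, whose members through a general point $x$ form a component, or
a union of components, of dimension $p\ge(n-1)/2$ of the scheme of lines through
$x$. Then these lines are contracted by a Mori contraction \cite{BSW}. Its
general fibre $F$ is a Fano manifold with Picard group $\mathbb{Z}L$ and
$K_F=L^{-p-2}$ \cite{Wis}. The tangent directions of the lines form a smooth,
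irreducible, nondegenerate variety $C_x\subset\P(T_xF)$ of dimension $p$
\cite{Hwa01}. These statements are collected in \cite{IR}.

\item[(2)] Let $C\subset\P^r$ be smooth and nondegenerate of dimension $p>0$, with
secant variety different from $\P^r$. Then $r\ge\frac32p+2$. Equality holds only
for the four Severi varieties, with $r=5,8,14,26$ \cite{Zak}.

\item[(3)] Let a Fano manifold of Picard number one have, at a general point, the
same variety of minimal rational tangents as an irreducible compact Hermitian
symmetric space. Then it is isomorphic to that space \cite{Mok}.
\end{itemize}

\begin{proof}[Proof of theorem \ref{lines}]
Since $n\ge7$ and $p$ is an integer, $p\ge(n-1)/2$. So (1) applies. Let $F$ be a
general fibre of the contraction, let $m=\dim F\ge p+1\ge4$, and put $k=n-m$.
Consider the second fundamental form
\[
\mathrm{II}\colon\Sym^2TF\to(V/\hT F)\otimes L,
\]
and put $c(u,u',u'')=\omega(\mathrm{II}(u,u'),u'')$. Differentiating the isotropy
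condition shows that $c$ is symmetric, so it is a cubic form on $TF$ with values
in $L^2$. If $u$ is tangent to a line in $F$, then $\mathrm{II}(u,u)=0$ and hence
$c(u,u,\cdot)=0$. Therefore $c$ vanishes on the secant variety of $C_x$.

Suppose $c\ne0$ at a general point. Then (2) gives
$m-1\ge\frac32p+2\ge n-1$. So $F=X$, and $C_x$ is a Severi variety in $\P^8$,
$\P^{14}$ or $\P^{26}$. By (3), $X$ is isomorphic to $Gr(3,6)$, $\mathbb{S}_6$ or
$E_7/P_7$. In each case $L$ generates the Picard group and $h^0(X,L)=2n+2$, so
the embedding is the standard one. This is case (b).

Suppose now that $c=0$. Then $\mathrm{II}$ takes values in
$(\hT F^\perp/\hT F)\otimes L$. If $k=0$, this bundle is zero and $X$ is linear.
If $k\ge1$, we use \eqref{splitting}. The bundle $\Lambda\otimes L$ is trivial.
The Fano manifold $F$ is rationally connected, so
$H^0(F,\Omega^1_F)=H^0(F,\Sym^2\Omega^1_F)=0$. Hence the component of
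$\mathrm{II}$ in $\Lambda\otimes L$ vanishes. In other words, derivatives of local
sections of $\hT F$ lie in $S$.

The derivative of the map $x\mapsto S_x$, from $F$ to the Lagrangian
Grassmannian, is a section of $\Omega^1_F\otimes\Sym^2S^*$. We have just shown
that $\hT F$ lies in the kernel of these quadratic forms. So the derivative is a
section of $\Omega^1_F\otimes\Sym^2(\Lambda')^*$. This is a sum of copies of
$\Omega^1_F\otimes L^{-2}$, and it has no nonzero sections. Thus $S_x$ is a
constant Lagrangian subspace of $V$.

By the uniqueness in theorem \ref{thick}, $Y_z$ is the projectivisation of this
subspace. By theorem \ref{fibration}, $X$ is the envelope of these subspaces, and
$F$ is a complete intersection of $k$ quadrics in $\P^n$. Comparing canonical
bundles gives $p+2=n+1-2k$. The inequality $p\ge\frac23n-2$ then becomes
$k\le(n+3)/6$. This is case (c).
\end{proof}

\end{document}
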